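\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
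\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pc}{^{\wedge}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}

\title{Arithmeticity and finite genus for actions of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and let $X$ be a finite $G$-complex whose fixed point sets have nilpotent components. We show that the group of equivariant self-equivalences of $X$ contains an arithmetic group of finite index, and that only finitely many equivariant homotopy types have the same profinite completion as $X$. For the trivial group these are theorems of Sullivan and Wilkerson, and Triantafillou proved arithmeticity for finite groups. We deduce both statements from a theorem about homotopy coherent diagrams, whose proof needs no minimal models.
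\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to extend two finiteness theorems of Sullivan~\cite{Sullivan} and Wilkerson~\cite{Wilkerson} to spaces with an action of an arbitrary compact Lie group. For a simply connected finite complex $X$, the first says that the group $\cE(X)$ of homotopy classes of self-equivalences is commensurable with an arithmetic group. The second says that the profinite completion of $X$ determines $X$ up to finitely many possibilities.

\subsection{Overview}
Write $\cE_G(X)$ for the group of $G$-homotopy classes of $G$-self-equivalences of a $G$-space $X$. When $G$ is finite, Triantafillou~\cite{Tri82} constructed equivariant minimal models. She used them to prove that $\cE_G(X)$ is commensurable with an arithmetic group, for finite $G$-complexes with nonempty, connected and nilpotent fixed point sets~\cite{Tri84}.

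Her models are diagrams of differential graded algebras on the orbit category, and they depend on that category being discrete. When $G$ has positive dimension, its mapping spaces $(G/K)^H$ have higher homotopy, and this contributes to the answer. For example, if $G$ is connected and acts on $G\times S^n$ through the first factor, then
\[
\cE_G(G\times S^n)\cong \pi_n(G)\rtimes \Z/2 .
\]
Algebraic models for $G$-spaces have since been given for the circle by Scull~\cite{Scull}, for abelian compact Lie groups by Mandell and Scull~\cite{MandellScull}, and for discrete groups by Moreno-Fern\'andez and Stonek~\cite{MFS}. Equivariant localization and completion have long been available for all compact Lie groups~\cite{MMT,May}. As far as we know, however, both finiteness theorems have remained open in that generality. Among the non-equivariant extensions, the closest to this paper are those for virtually nilpotent spaces~\cite{DDK}, for fibrations~\cite{Scheerer} and for pairs~\cite{EspicSaleh}.

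\subsection{The results}
Call a connected space \emph{virtually nilpotent} if it has a nilpotent finite covering. Our first result is Theorem~\ref{thm:A} below.

\begin{thm*}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex. Suppose that for each isotropy group $H$ of $X$, every component of $X^H$ is virtually nilpotent. Then $\cE_G(X)$ has a subgroup of finite index which is isomorphic to an arithmetic group.
\end{thm*}

In particular $\cE_G(X)$ is finitely presented, residually finite and virtually torsion-free. The fixed point sets may be disconnected, and $X^G$ may be empty. The theorem applies to compact smooth $G$-manifolds with such fixed point sets, since they are finite $G$-CW complexes~\cite{Illman}. The conclusion is commensurability in the strict sense, with no finite kernel; see~\cite{KRW} for the difference between the two notions.

The second result is Theorem~\ref{thm:B}. The \emph{genus} of $X$ consists of the $G$-homotopy types whose fixed point sets are componentwise nilpotent of finite type and whose profinite completion is that of $X$; see Definition~\ref{defn:Ggenus}.

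\begin{thm*}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex, all of whose fixed point sets have nilpotent components. Then the genus of $X$ is finite.
\end{thm*}

Section~\ref{sec:Lie} ends with two examples showing the limits of the first theorem. It is not enough for $X$ itself to be simply connected, and the analogous statement for finite $G$-spectra is false.

\subsection{The method}
Both results come from Theorem~\ref{thm:diagrams}, which concerns diagrams of nilpotent spaces on any $\infty$-category with finitely many objects and mapping spaces of finite type. Like Sullivan, we argue by induction along a Postnikov tower. Two things which minimal models usually provide have to be obtained in another way.

The first is the algebraic group. We regard the whole tower, together with its $k$-invariants, as one diagram $\cX$. For a commutative ring $R$ we let $\cA(R)$ be the group of homotopy automorphisms of the diagram of $E_\infty$-algebras $C^*(\cX;R)$. On $\Q$-algebras this functor is built from stabilizers and vector groups by extensions which are exact for \emph{every} $R$. This forces it to be a linear algebraic group $\bG$.

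The second is an integral structure on $\bG$ which is respected by the automorphisms of all the $p$-completions. Here we evaluate $\cA$ on an arithmetic square
\[
\begin{tikzcd}
\Z \arrow[r]\arrow[d] & \Q \arrow[d]\\
\Lambda \arrow[r] & \Lambda\otimes\Q
\end{tikzcd}
\]
in which $\Lambda$ is a product of rings $\Z_p$, with one factor for each $p$-adic automorphism. All these automorphisms together form a single point of $\bG(\Lambda\otimes\Q)$, so they have a common denominator (Lemma~\ref{lem:lattice}).

The remaining ideas are classical. Passing from local to global orbits by the theorems of Borel and Serre is the method of~\cite{Wilkerson} and~\cite{GPS}. Removing the finite kernel by residual finiteness follows Serre~\cite{Serre}.

\subsection*{Conventions}
We work with $\infty$-categories, so all limits, colimits and tensor products are derived. We write $\Eq(X,Y)$ for the space of equivalences, $\Aut(X)=\Eq(X,X)$, $\cE(X)=\pi_0\Aut(X)$ and $[X,Y]=\pi_0\Map(X,Y)$. The $n$th Postnikov section is $\tau_n$, and $(-)\pc$ is Bousfield--Kan $p$-completion~\cite{BK}. Constructions on spaces are applied to diagrams objectwise.

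A space has \emph{finite type} if it is equivalent to a CW complex with finite skeleta. Nilpotent spaces are connected, and they have finite type exactly when their homotopy groups are finitely generated~\cite[\S4.5]{MayPonto}. A space is \emph{$\pi$-finite} if it is truncated and its set of components and its homotopy groups are finite.

Algebraic groups are linear, defined over $\Q$, and need not be connected. A subgroup of $\bG(\Q)$ is \emph{arithmetic} if it is commensurable with the stabilizer of a lattice in a faithful representation. We use two elementary facts from~\cite[\S7]{Borel69}: an arithmetic subgroup meets a closed subgroup in an arithmetic subgroup, and its image under a homomorphism of algebraic groups is contained in an arithmetic subgroup.

\section{Diagrams of spaces}

We begin by describing the indexing categories we allow, and the finiteness properties of cohomology which they guarantee.

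\begin{defn}
An \emph{index category} is a small $\infty$-category $I$ with finitely many equivalence classes of objects, whose mapping spaces $I(i,i')$ have finite type. A \emph{diagram} is an object of the category $\cP(I)$ of presheaves of spaces on $I$. It has \emph{finite type}, or is \emph{truncated}, if all its values have that property. It is \emph{nilpotent} if all its values are nilpotent spaces of finite type.
\end{defn}

\begin{exs}\label{ex:index}\leavevmode
\begin{itemize}
\item[(a)] Let $G$ be a compact Lie group with orbit $\infty$-category $\cO_G$, and let $\cF$ be a finite set of conjugacy classes of closed subgroups. The full subcategory $\cO_\cF$ on the orbits $G/H$ with $(H)\in\cF$ is an index category, because its mapping spaces $(G/K)^H$ are compact manifolds.
\item[(b)] Let $I$ be an index category and $Q$ a diagram of $\pi$-finite $1$-types. The category of elements $I_{/Q}$ is an index category, since each of its mapping spaces is a finite covering of a union of components of some $I(i,i')$. There is an equivalence $\cP(I)_{/Q}\simeq\cP(I_{/Q})$, given by taking fibres.
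\end{itemize}
\end{exs}

Fix an index category $I$ and a finite set of representatives for its objects. The bar resolution of a diagram $X$ gives
\begin{equation}\label{eq:cobar}
\Map(X,Y)\simeq \Tot\Big([s]\mapsto \prod_{i_0,\dots,i_s}\Map\big(I(i_0,i_1)\times\dots\times I(i_{s-1},i_s)\times X(i_s),\,Y(i_0)\big)\Big),
\end{equation}
where the products are finite.

A \emph{coefficient system} $A$ is a presheaf of abelian groups on $I$, or equivalently on the finite category $hI$. It is \emph{finitely generated} if its values are. For $n\ge2$, the functor $A\mapsto K(A,n)$ identifies coefficient systems with the pointed diagrams whose values are Eilenberg--Mac Lane spaces of degree $n$. In particular the space $\Aut_*(K(A,n))$ of pointed automorphisms is the discrete group $\Aut(A)$. We put $H^n(X;A)=[X,K(A,n)]$. Since $\Map(X,K(A,n))$ is an infinite loop space, its $s$th homotopy group at any base point is $H^{n-s}(X;A)$.

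\begin{lem}\label{lem:finite}
Let $X$ be a diagram of finite type and $A$ a finitely generated coefficient system.
\begin{itemize}
\item[(a)] Each $H^n(X;A)$ is finitely generated, and $H^n(X;A)\otimes R\cong H^n(X;A\otimes R)$ for every torsion-free abelian group $R$.
\item[(b)] An objectwise $\Fp$-homology equivalence between any two diagrams induces an isomorphism on $H^*(-;A\otimes\Z_p)$.
\item[(c)] If $F$ is a diagram of $\pi$-finite spaces, then $\Map(X,F)$ is $\pi$-finite.
\end{itemize}
\end{lem}

\begin{proof}
The bar resolution gives a first quadrant spectral sequence
\[
E_1^{s,t}=\prod_{i_0,\dots,i_s}H^t\big(I(i_0,i_1)\times\dots\times I(i_{s-1},i_s)\times X(i_s);A(i_0)\big)\Longrightarrow H^{s+t}(X;A).
\]
This reduces (a) and (b) to the corresponding facts about spaces. For (c), choose $n$ such that $F$ is $n$-truncated. The terms of the cosimplicial space in~\eqref{eq:cobar} are then $n$-truncated and $\pi$-finite. Its totalization is therefore $\Tot_{n+1}$, which is a finite limit of $\pi$-finite spaces.
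\end{proof}

\begin{defn}
A diagram $X$ has \emph{dimension at most $d$} if $H^n(X;A)=0$ for all $n>d$ and all finitely generated coefficient systems $A$.
\end{defn}

A representable diagram has cohomology only in degree zero. So a diagram built from finitely many cells $I(-,i)\times D^n$ with $n\le d$ has dimension at most $d$.

\section{Towers}

In this section we replace a truncated nilpotent diagram by its refined Postnikov tower, and check that this does not change its automorphisms.

\subsection{Equivalences of towers}

\begin{defn}
Let $1\le n_1\le\dots\le n_m$ be integers. A \emph{tower} $\cX$ of \emph{shape} $(n_1,\dots,n_m)$ consists of diagrams $X_0=*,X_1,\dots,X_m$, coefficient systems $A_1,\dots,A_m$, and cartesian squares
\[
\begin{tikzcd}
X_j \arrow[r]\arrow[d] & * \arrow[d]\\
X_{j-1} \arrow[r,"k_j"'] & K(A_j,n_j+1).
\end{tikzcd}
\]
We call $m$ its \emph{length} and $X_m$ its \emph{top}. The tower is \emph{finitely generated} if the $A_j$ are.
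\end{defn}

We regard a tower as a functor $J_m\to\cP(I)$. Here $J_0$ is a point, and $J_j$ is obtained from $J_{j-1}$ by attaching a commutative square along the vertex which corresponds to $X_{j-1}$. Equivalences of towers are equivalences of such functors.

The values of $X_j$ are nilpotent and $n_j$-truncated, and the map $X_j\to X_{j-1}$ is surjective on all homotopy groups. All the spaces in a finitely generated tower have finite type.

We will use the following fact from obstruction theory. Let $q\colon T\to T'$ be an $n$-connected map of connected spaces, with $n\geq 1$, and let $S$ be $n$-truncated. Then
\begin{equation}\label{eq:mono}
q^*\colon\Map(T',S)\longrightarrow\Map(T,S)
\end{equation}
is the inclusion of the components consisting of maps which kill $\ker(\pi_nq)$. Indeed, $T'$ is obtained from $T$ by attaching cells of dimension at least $n+1$. The space of extensions over a cell of dimension $n+1$ is empty or contractible, and over a higher cell it is contractible.

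\begin{lem}\label{lem:rigid}
Let $\cX$ and $\cY$ be towers of the same shape. Then $\Eq(\cX,\cY)\to\Eq(X_m,Y_m)$ is an inclusion of components. Its image consists of the equivalences which, for all $i$ and $j$, carry the kernel of $\pi_*X_m(i)\to\pi_*X_j(i)$ onto the kernel of $\pi_*Y_m(i)\to\pi_*Y_j(i)$.
\end{lem}

\begin{proof}
By the relative Hurewicz theorem, the $j$th square exhibits $K(A_j,n_j+1)$ as $\tau_{n_j+1}$ of the cofibre of $X_j\to X_{j-1}$. So $\Eq(\cX,\cY)$ is the space of equivalences between the sequences $X_m\to\dots\to X_0$ and $Y_m\to\dots\to Y_0$.

The map $X_j\to X_{j-1}$ is objectwise $n_j$-connected, and $Y_{j-1}$ is $n_j$-truncated. By \eqref{eq:mono} and~\eqref{eq:cobar}, the map $\Map(X_{j-1},Y_{j-1})\to\Map(X_j,Y_{j-1})$ is the inclusion of the maps which objectwise kill the kernel on $\pi_{n_j}$. Hence the space of equivalences $X_{j-1}\to Y_{j-1}$ compatible with a given equivalence $X_j\to Y_j$ is contractible if the two kernels correspond, and empty otherwise. Descending induction on $j$ finishes the proof.
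\end{proof}

\subsection{The canonical tower}\label{sec:canonical}
For a connected space $T$, put $\Gamma_1\pi_n=\pi_nT$ and $\Gamma_{c+1}\pi_n=[\pi_1T,\Gamma_c\pi_n]$. This is the lower central series for the action of $\pi_1T$. Let $T\to P_{n,c}T$ be obtained by killing $\Gamma_{c+1}\pi_n$ and all homotopy above degree $n$. By~\eqref{eq:mono} it is the initial map from $T$ to a connected $n$-truncated space with $\Gamma_{c+1}\pi_n$ trivial. So $P_{n,c}$ is a functor, and $P_{n,0}=\tau_{n-1}$.

The map $P_{n,c}T\to P_{n,c-1}T$ has fibre $K(A,n)$ with $A=\Gamma_c\pi_n/\Gamma_{c+1}\pi_n$, and the fundamental group of its source acts trivially on $A$. By the relative Hurewicz theorem, $\tau_{n+1}$ of its cofibre is a $K(A,n+1)$, and $P_{n,c}T$ is the fibre of the resulting map $P_{n,c-1}T\to K(A,n+1)$. All of this is functorial in $T$.

Now let $X$ be a nilpotent diagram which is $d$-truncated. Choose $c$ such that $\Gamma_{c+1}\pi_nX(i)$ is trivial for all $n$ and $i$. The diagrams $P_{n,c'}X$ with $1\le n\le d$ and $1\le c'\le c$, in lexicographic order, form a finitely generated tower $\cX$ with top $X$. We call it the \emph{canonical tower}. Its shape depends only on $d$ and $c$.

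Completion at $p$ preserves principal fibrations with connected fibre. On a nilpotent space of finite type it is localization with respect to $\Fp$-homology, and it replaces the homotopy groups by their pro-$p$ completions~\cite[II.2, VI.5]{BK}. So if $\cX$ is finitely generated, then $\cX\pc$ is a tower with coefficient systems $A_j\otimes\Z_p$.

\begin{defn}
The \emph{genus} of a nilpotent diagram $X$ is the set of equivalence classes of nilpotent diagrams $Y$ such that $Y\pc\simeq X\pc$ for all $p$. The genus of a finitely generated tower is defined in the same way, using finitely generated towers of the same shape.
\end{defn}

\begin{prop}\label{prop:canonical}
Let $X$ be a truncated nilpotent diagram with canonical tower $\cX$.
\begin{itemize}
\item[(a)] The map $\Aut(\cX)\to\Aut(X)$ is an equivalence.
\item[(b)] Every diagram in the genus of $X$ is the top of a tower in the genus of $\cX$.
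\end{itemize}
\end{prop}

\begin{proof}
Equivalences preserve lower central series, so (a) follows from Lemma~\ref{lem:rigid}.

For (b), let $Y$ be in the genus of $X$. In a finitely generated pro-$p$ group every subgroup of finite index is open. Hence the action of $\pi_1X(i)\pc$ on $\pi_nX(i)\pc$ is continuous, and an equivalence $Y\pc\simeq X\pc$ induces homeomorphisms on homotopy groups. Pro-$p$ completion is exact on finitely generated nilpotent groups. Therefore $(\Gamma_c\pi_nX(i))\pc$ is the closure of $\Gamma_c\pi_n(X(i)\pc)$, and likewise for $Y$. So the equivalence matches up the completions of the two lower central series.

A finitely generated nilpotent group is trivial if all its $p$-completions are. We may therefore form the canonical tower $\cY$ of $Y$ with the same $d$ and $c$ as for $X$. Lemma~\ref{lem:rigid} now gives $\cY\pc\simeq\cX\pc$.
\end{proof}

The next lemma lets us pass from diagrams of finite dimension to truncated ones.

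\begin{lem}\label{lem:truncate}
Let $X$ be a diagram of dimension at most $d$, let $Y$ be a nilpotent diagram, and let $n\ge d$. Then $\Map(X,Y)\to\Map(\tau_nX,\tau_nY)$ induces bijections on $\pi_s$ for $s\le n-d$.
\end{lem}

\begin{proof}
The target is $\Map(X,\tau_nY)$. By the construction above, $Y\to\tau_nY$ is the limit of a sequence of principal fibrations classified by maps to diagrams $K(A,r+1)$. Here $A$ is finitely generated, $r\ge n+1$, and each value of $r$ occurs finitely often. The space $\Map(X,K(A,r+1))$ is $(r-d)$-connected. After applying $\Map(X,-)$, every step is therefore bijective on $\pi_s$ for $s\le n-d$. The connectivity of the steps tends to infinity, so the same is true of the limit.
\end{proof}

\section{Automorphisms of a tower}

We now compare the automorphisms of a tower with those of its cochains. Everything is proved by induction on the length, starting from the trivial case of length zero.

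\subsection{Adding one stage}

\begin{nota}\label{nota:last}
For a tower $\cX$ of length $m\ge1$, we write $\cX'$ for its restriction to $J_{m-1}$. We put $Z=X_{m-1}$, $A=A_m$, $n=n_m$, $K=K(A,n+1)$ and $k=k_m\colon Z\to K$.
\end{nota}

The following discussion applies to a $J_m$-diagram in any $\infty$-category $\cC$ with finite limits, provided that its last square is cartesian and has a terminal object in the corner $*$. Such a diagram is the same thing as a triple $(\cX',K,k)$ with $K$ pointed. Forgetting $k$ is a map of $\infty$-groupoids with fibre $\Map(Z,K)$. So two maps $Z\to K$ give equivalent diagrams exactly when they lie in the same orbit of
\[
\Delta=\cE(\cX')\times\pi_0\Aut_*(K)
\]
on $[Z,K]$. Suppose that $\Aut_*(K)$ is discrete, and write $M_s=\pi_s(\Map(Z,K),k)$. The long exact sequence of this fibration gives exact sequences
\begin{equation}\label{eq:higher}
\pi_{s+1}\Aut(\cX')\to M_{s+1}\to\pi_s\Aut(\cX)\to\pi_s\Aut(\cX')\to M_s\qquad(s\ge1)
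\end{equation}
and
\begin{equation}\label{eq:zero}
1\to U\to\cE(\cX)\to\Stab_\Delta(k)\to1,\qquad U=\coker\big(\pi_1\Aut(\cX')\to M_1\big).
\end{equation}
They are natural for functors which preserve the terminal object and the cartesian square. For a tower in $\cP(I)$ we have $[Z,K]=H^{n+1}(Z;A)$ and $M_s=H^{n+1-s}(Z;A)$.

\subsection{The algebraic group}

\begin{defn}
Let $\cW$ be a functor from a small $\infty$-category to spaces of finite type, and let $R$ be a commutative ring. We write $C_R\cW$ for the diagram $C^*(\cW;\Z)\otimes R$ of $E_\infty$-$R$-algebras. We regard it as an object of the \emph{opposite} of the category of such diagrams, so that $C_R$ is covariant. We put
\[
\cA_\cW(R)=\cE(C_R\cW).
\]
\end{defn}

This is a functor from commutative rings to groups, and there is a homomorphism $\cE(\cW)\to\cA_\cW(\Z)$. Since the spaces have finite type, $C^*(\cW;\Z)\otimes R\simeq C^*(\cW;R)$. We apply the definition to a finitely generated tower by viewing it as a functor on $J_m\times I^{\mathrm{op}}$.

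A \emph{vector group} is a functor on $\Q$-algebras isomorphic to $R\mapsto V\otimes R$, for a finite-dimensional vector space $V$. In characteristic zero an additive polynomial map is linear. So a natural homomorphism between vector groups is linear, and its objectwise kernel and cokernel are vector groups.

\begin{lem}\label{lem:extension}
Let $1\to\bU\to F\to\bS\to1$ be a sequence of functors from commutative $\Q$-algebras to groups, which is exact at every algebra. Suppose that $\bU$ is a vector group and $\bS$ is an algebraic group. Then $F$ is an algebraic group. If moreover $F$ is commutative and $\bS$ is a vector group, then $F$ is a vector group.
\end{lem}

\begin{proof}
Lift the universal point of $\bS$ to an element of $F(\cO(\bS))$. By the Yoneda lemma this is a natural set-theoretic section of $F\to\bS$. So $F\cong\bU\times\bS$ as a functor to sets, and $F$ is an affine group scheme of finite type. In the second case $F$ is commutative and unipotent, so the exponential identifies it with its Lie algebra.
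\end{proof}

\begin{prop}\label{prop:algebraic}
Let $\cX$ be a finitely generated tower.
\begin{itemize}
\item[(a)] For $s\ge1$ the group $\pi_s\Aut(\cX)$ is finitely generated, the functor $R\mapsto\pi_s\Aut(C_R\cX)$ on $\Q$-algebras is a vector group, and $\pi_s\Aut(\cX)\otimes\Q\to\pi_s\Aut(C_\Q\cX)$ is an isomorphism.
\item[(b)] The restriction of $\cA_\cX$ to $\Q$-algebras is an algebraic group $\bG_\cX$.
\item[(c)] Suppose that $m\ge1$. Then $\bH(R)=\bG_{\cX'}(R)\times\Aut_R(A\otimes R)$ is an algebraic group which acts linearly on $H^{n+1}(Z;A)\otimes\Q$. Let $\bS$ be the stabilizer of $k$. There is an exact sequence
\[
1\to\bU\to\bG_\cX\to\bS\to1
\]
in which $\bU$ is a vector group. The sequence~\eqref{eq:zero} maps to its sequence of rational points, and $U\otimes\Q\cong\bU(\Q)$.
\end{itemize}
\end{prop}

\begin{proof}
Assume the result for $\cX'$, and let $R$ be a $\Q$-algebra. The values of $K$ are simply connected, so the Eilenberg--Moore theorem says that rational cochains take the last square to a pushout. Hence the last square of $C_R\cX$ is cartesian in the opposite category.

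Let $A^\vee=\Hom(A,\Q)$. The reduced rational cochains of $K$ have lowest cohomology $A^\vee$, in degree $n+1$. This gives a map of diagrams $\Sigma^{-n-1}A^\vee\to\widetilde C^*(K;\Q)$, which exhibits $C^*(K;\Q)$ as a free $E_\infty$-algebra. So a map $C_RZ\to C_RK$ is a map of diagrams of complexes $\Sigma^{-n-1}A^\vee\to C^*(Z;R)$. By adjunction this is a map $C_*(Z)\to\Sigma^{n+1}A\otimes R$. Thus
\begin{equation}\label{eq:mapsR}
\Map(C_RZ,C_RK)\simeq\Map\big(Z,K(A\otimes R,n+1)\big),
\end{equation}
naturally in $R$. The map from $\Map(Z,K)$ to this space is the one induced by $A\to A\otimes R$. By Lemma~\ref{lem:finite}(a), its $s$th homotopy group is $H^{n+1-s}(Z;A)\otimes R$.

The pointed version of the same calculation shows that $\Aut_*(C_RK)$ is the discrete group $\Aut_R(A\otimes R)$. Since $hI$ is finite, this is the group of units of $\End(A)\otimes R$, so it is an algebraic group. The sequences \eqref{eq:higher} and~\eqref{eq:zero} are therefore available for $C_R\cX$, naturally in $R$, and they receive maps from those for $\cX$.

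In~\eqref{eq:higher} for $C_R\cX$, the four outer terms are vector groups. So the middle term is a commutative extension of two vector groups, and Lemma~\ref{lem:extension} shows that it is a vector group. In~\eqref{eq:higher} for $\cX$, the four outer terms are finitely generated, and they rationalize to the corresponding terms for $C_\Q\cX$. The five lemma completes the proof of (a).

The group $\bH(R)$ acts on $H^{n+1}(Z;A)\otimes R$, the set of homotopy classes of $R$-linear maps $\Sigma^{-n-1}A^\vee\otimes R\to C^*(Z;R)$, by composition on the two sides. This action is $R$-linear and natural in $R$. It is therefore an algebraic representation, and $\bS$ is a closed subgroup of $\bH$. The sequence~\eqref{eq:zero} for $C_R\cX$ reads
\[
1\to\bU(R)\to\cA_\cX(R)\to\bS(R)\to1,
\]
where $\bU$ is the cokernel of a map of vector groups. Part (a) for $\cX'$ gives $\bU(\Q)\cong U\otimes\Q$. Now (b) and (c) follow from Lemma~\ref{lem:extension}.
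\end{proof}

\begin{rem}
If $\cX$ is the canonical tower of $X$, then $\bG_\cX(\Q)$ is the group of self-equivalences of the rationalization of $X$. This is because rational cochains are fully faithful on rationalizations of nilpotent spaces of finite type~\cite{BG}, and rationalization preserves lower central series. We will not need this identification.
\end{rem}

\subsection{The integral structure}

\begin{lem}\label{lem:lattice}
Let $\cW$ be a functor to spaces of finite type. Suppose that the restriction of $\cA_\cW$ to $\Q$-algebras is an algebraic group $\bG$, and choose a closed embedding $\bG\subseteq\GL_r$. Then there is a lattice $L\subset\Q^r$ such that, for every prime $p$, the image of $\cA_\cW(\Z_p)$ in $\bG(\Q_p)$ stabilizes $L\otimes\Z_p$. In particular the image of $\cE(\cW)$ in $\bG(\Q)$ stabilizes $L$.
\end{lem}

\begin{proof}
Let $t=(p,g)$ run over all pairs consisting of a prime $p$ and an element $g\in\cA_\cW(\Z_p)$. Put $\Lambda_t=\Z_p$ and $\Lambda=\prod_t\Lambda_t$. We have
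\[
C^*(\cW;\Lambda)\simeq\prod_tC^*(\cW;\Lambda_t).
\]
The product of all the automorphisms $g$ is thus an element $\gamma\in\cA_\cW(\Lambda)$. The ring $\Lambda_t$ is a direct factor of $\Lambda$, and base change to it takes $\gamma$ to $g$.

The image of $\gamma$ in $\bG(\Lambda\otimes\Q)$ is a single matrix, so its entries lie in $N^{-1}\Lambda$ for some integer $N\ge1$. Projecting to the factors, we see that for all $p$, every element of $\cA_\cW(\Z_p)$ has a matrix with entries in $N^{-1}\Z_p$.

Let $L_p$ be the sum of the translates of $\Z_p^r$ under $\cA_\cW(\Z_p)$. It is invariant, and $\Z_p^r\subseteq L_p\subseteq N^{-1}\Z_p^r$. So there is a unique lattice $\Z^r\subseteq L\subseteq N^{-1}\Z^r$ with $L\otimes\Z_p=L_p$ for all $p$. An element of $\cE(\cW)$ maps to each $\cA_\cW(\Z_p)$, so it stabilizes every $L_p$, and hence $L$.
\end{proof}

\begin{thm}\label{thm:arithmetic}
For every finitely generated tower $\cX$, the homomorphism $\cE(\cX)\to\bG_\cX(\Q)$ has finite kernel and arithmetic image.
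\end{thm}

\begin{proof}
We first check the same statement for $\Aut(A)\to\Aut(A\otimes\Q)$. The ring $E=\End(A)$ is finitely generated as an abelian group, so the kernel is finite. Let $\bar E$ be the quotient of $E$ by its torsion, and let $e\geq 1$ annihilate that torsion. Then $1+eE\to1+e\bar E$ is an isomorphism of monoids. So the image of $\Aut(A)$ in the arithmetic group $\bar E^\times$ contains a congruence subgroup.

By induction, $\Delta\to\bH(\Q)$ therefore has finite kernel and arithmetic image. The preimage of $\bS(\Q)$ in $\Delta$ permutes the finitely many elements of $H^{n+1}(Z;A)$ which differ from $k$ by torsion. It follows that $\Stab_\Delta(k)$ has finite index in this preimage. So $\Stab_\Delta(k)\to\bS(\Q)$ has finite kernel and arithmetic image. The same is true of $U\to\bU(\Q)$, since $U$ is finitely generated. Proposition~\ref{prop:algebraic}(c) now shows that the kernel of $\cE(\cX)\to\bG_\cX(\Q)$ is finite.

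Let $\Gamma$ be the image. By Lemma~\ref{lem:lattice} it is contained in an arithmetic group $\Gamma_1$. The group $\Gamma_1\cap\bU(\Q)$ is arithmetic and contains the image of $U$, so $\Gamma\cap\bU(\Q)$ has finite index in it. The image of $\Gamma_1$ in $\bS(\Q)$ is contained in an arithmetic group, and the image of $\Gamma$ is arithmetic, so the latter has finite index in the former. Hence $\Gamma$ has finite index in $\Gamma_1$.
\end{proof}

\section{Completion and the genus}

We use the $p$-completions in two ways. They detect the finite kernel in Theorem~\ref{thm:arithmetic}, and they determine a tower up to finite ambiguity.

\subsection{Residual finiteness}

\begin{lem}\label{lem:hasse}
Let $\cX$ be a finitely generated tower. Then $\pi_s\Aut(\cX\pc)\cong\pi_s\Aut(\cX)\otimes\Z_p$ for $s\ge1$, and the map $\cE(\cX)\to\prod_p\cE(\cX\pc)$ is injective.
\end{lem}

\begin{proof}
Completion maps the sequences \eqref{eq:higher} and~\eqref{eq:zero} for $\cX$ to those for $\cX\pc$. By Lemma~\ref{lem:finite}(a) and (b), its effect on $M_s$ is the map $M_s\to M_s\otimes\Z_p$.

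Finitely generated $\Z_p$-modules form a full subcategory of abelian groups which is closed under kernels, cokernels and extensions. By induction, \eqref{eq:higher} for $\cX\pc$ is therefore an exact sequence of such modules. The five lemma gives the first claim. It follows that the group $U$ for $\cX\pc$ is $U\otimes\Z_p$.

Suppose that $g\in\cE(\cX)$ becomes trivial at every prime. Its image in $\cE(\cX')$ is trivial by induction. Its image in $\Aut(A)$ is trivial because $A$ embeds in $\prod_pA\otimes\Z_p$. So $g$ lies in $U$, and it maps to zero in every $U\otimes\Z_p$. Since $U$ is finitely generated, $g$ is trivial.
\end{proof}

\begin{prop}\label{prop:rf}
If $X$ is a truncated nilpotent diagram, then $\cE(X)$ is residually finite.
\end{prop}

\begin{proof}
For a connected space $T$ of finite type, $T\pc$ is the totalization of the cosimplicial $\Fp$-resolution of $T$~\cite[I.4]{BK}. The terms of this resolution are connected and have finite homotopy groups. Each partial totalization $\Tot_s$ is a finite limit of these terms, so $F_{p,s}T=\tau_s\Tot_s$ is $\pi$-finite. This construction is functorial, and $T\pc\simeq\lim_sF_{p,s}T$.

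By Lemma~\ref{lem:finite}(c) the spaces $\Map(X,F_{p,s}X)$ are $\pi$-finite. Their fundamental groups therefore have no $\lim^1$, and
\[
[X\pc,X\pc]\cong[X,X\pc]\cong\lim_s\,[X,F_{p,s}X].
\]
The group $\cE(X)$ acts on each finite set $[X,F_{p,s}X]$ by precomposition. If $g$ acts trivially on all of them, then $g\pc$ is homotopic to the identity for every $p$.

Let $\cX$ be the canonical tower, so that $\cE(X)=\cE(\cX)$. By Lemma~\ref{lem:rigid}, the group $\cE(\cX\pc)$ embeds in $\cE(X\pc)$. So $g$ is trivial by Lemma~\ref{lem:hasse}.
\end{proof}

\subsection{Local and global orbits}
Let $\bS$ be an algebraic group and $\mathbb A_f$ the ring of finite adeles. We need two finiteness theorems.
\begin{itemize}
\item For every compact open subgroup $C\subseteq\bS(\mathbb A_f)$, the set $\bS(\Q)\backslash\bS(\mathbb A_f)/C$ is finite~\cite[5.1]{Borel63}.
\item The map $H^1(\Q,\bS)\to\prod_pH^1(\Q_p,\bS)$ has finite fibres~\cite[7.1]{BorelSerre64}.
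\end{itemize}
The following consequence is well known, and we include the short deduction.

\begin{lem}\label{lem:orbits}
Let $L$ be a lattice, $\bH\subseteq\GL(L\otimes\Q)$ an algebraic group, and $v$ a vector in a finite-dimensional representation $V$ of $\bH$ over $\Q$. Let $C_p$ be the stabilizer of $L\otimes\Z_p$ in $\bH(\Q_p)$. Then the set
\[
\Omega=\{w\in V\mid w\in C_p\cdot v\text{ for all }p\}
\]
meets only finitely many orbits of any arithmetic subgroup of $\bH(\Q)$.
\end{lem}

\begin{proof}
Put $C=\prod_pC_p$. It suffices to treat the arithmetic group $\Gamma=\bH(\Q)\cap C$.

Let $\bS_w$ denote the stabilizer of $w$. For $w\in\Omega$, the elements of $\bH$ which carry $v$ to $w$ form an $\bS_v$-torsor, and this has a point over every $\Q_p$. Two such torsors are isomorphic exactly when the vectors lie in the same $\bH(\Q)$-orbit. By the second theorem above, $\Omega$ meets finitely many $\bH(\Q)$-orbits.

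Now fix $w\in\Omega$. An element of $\Omega\cap\bH(\Q)w$ can be written as $hw=cw$ with $h\in\bH(\Q)$ and $c\in C$, and then $h^{-1}c\in\bS_w(\mathbb A_f)$. Suppose that two elements $h_1w$ and $h_2w$ give the same class in the finite set $\bS_w(\Q)\backslash\bS_w(\mathbb A_f)/(C\cap\bS_w(\mathbb A_f))$, say $h_2^{-1}c_2=sh_1^{-1}c_1c$. Then $h_2sh_1^{-1}=c_2c^{-1}c_1^{-1}$ lies in $\Gamma$ and carries $h_1w$ to $h_2w$.
\end{proof}

\begin{prop}\label{prop:genus}
The genus of a finitely generated tower $\cX$ is finite.
\end{prop}

\begin{proof}
Let $\cY$ be in the genus, and let $B$ be its last coefficient system. By induction there are finitely many possibilities for $\cY'$.

There are also finitely many possibilities for $B$. Since $B\otimes\Z_p\cong A\otimes\Z_p$ for all $p$, we may identify each group $B(i)$ with $A(i)$. The structure maps of $B$ then form an element of the finitely generated group
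\[
M=\prod_{i\to i'\text{ in }hI}\Hom(A(i'),A(i)).
\]
Elements in the same orbit of $\prod_i\Aut(A(i))$ give isomorphic systems. Let $\bar A(i)$ be the quotient of $A(i)$ by its torsion. In $M\otimes\Q_p$, the elements defining $A$ and $B$ lie in the same orbit of $\prod_i\GL(\bar A(i)\otimes\Z_p)$. Now Lemma~\ref{lem:orbits} gives the claim, because $\Aut(A(i))$ maps onto $\GL(\bar A(i))$ and $M\to M\otimes\Q$ has finite kernel.

It remains to count the towers in the genus with a fixed $\cY'=\cZ$ and a fixed $B$. Write $T$ for the top of $\cZ$. These towers are given by classes $l\in H^{n+1}(T;B)$, and classes in the same orbit of $\Delta=\cE(\cZ)\times\Aut(B)$ give equivalent towers.

Let $\cW$ consist of $\cZ$ and the pointed diagram $K(B,n+1)$, regarded as a functor on the disjoint union of their indexing categories. Then $\cE(\cW)=\Delta$, and on $\Q$-algebras $\cA_\cW$ is the group $\bH$ of Proposition~\ref{prop:algebraic}(c) for the pair $(\cZ,B)$. The image of $\Delta$ in $\bH(\Q)$ is arithmetic, as in the proof of Theorem~\ref{thm:arithmetic}. Choose a lattice $L$ for $\cW$ as in Lemma~\ref{lem:lattice}.

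Suppose that $l_1$ and $l_2$ both give towers $\cY_1$ and $\cY_2$ in the genus. Cochains with coefficients in $\Z_p$ are unchanged by $p$-completion, so there is an equivalence $C_{\Z_p}\cY_1\simeq C_{\Z_p}\cY_2$. It restricts to an element of $\cA_\cW(\Z_p)$. The image of this element in $\bH(\Q_p)$ stabilizes $L\otimes\Z_p$, and by~\eqref{eq:mapsR} it carries $l_1$ to $l_2$ in $H^{n+1}(T;B)\otimes\Q_p$.

By Lemma~\ref{lem:orbits}, the classes which give towers in the genus lie in finitely many $\Delta$-orbits in $H^{n+1}(T;B)\otimes\Q$. The torsion subgroup of $H^{n+1}(T;B)$ is finite, so the same holds before tensoring with $\Q$.
\end{proof}

\subsection{The theorem for diagrams}
We can now put the pieces together.

\begin{thm}\label{thm:diagrams}
Let $I$ be an index category and $X\in\cP(I)$ a nilpotent diagram which is either truncated or of finite dimension.
\begin{itemize}
\item[(a)] There are an algebraic group $\bG$ and a homomorphism $\cE(X)\to\bG(\Q)$ with finite kernel and arithmetic image.
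\item[(b)] The group $\cE(X)$ is residually finite, and $\pi_s\Aut(X)$ is finitely generated for $s\ge1$.
\item[(c)] The genus of $X$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
If $X$ is truncated, we pass to its canonical tower by Proposition~\ref{prop:canonical}. Then (a) is Theorem~\ref{thm:arithmetic}, (b) follows from Propositions \ref{prop:rf} and~\ref{prop:algebraic}(a), and (c) follows from Proposition~\ref{prop:genus}.

Suppose that $X$ has dimension at most $d$. Lemma~\ref{lem:truncate} gives $\pi_s\Aut(X)\cong\pi_s\Aut(\tau_{d+s}X)$ for all $s\ge0$, which proves (a) and (b).

Let $Y$ be in the genus of $X$. For every finitely generated $A$ and every $p$, Lemma~\ref{lem:finite} gives
\[
H^*(Y;A)\otimes\Z_p\cong H^*(Y\pc;A\otimes\Z_p)\cong H^*(X;A)\otimes\Z_p.
\]
So $Y$ also has dimension at most $d$. By Lemma~\ref{lem:truncate}, the functor $\tau_d$ is fully faithful on the homotopy category of nilpotent diagrams of dimension at most $d$. It also commutes with $p$-completion on nilpotent diagrams. It therefore embeds the genus of $X$ in the finite genus of $\tau_dX$.
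\end{proof}

\section{Actions of compact Lie groups}\label{sec:Lie}

In this section $G$ is a compact Lie group, and we deduce the two theorems of the introduction. By Elmendorf's theorem~\cite{Elmendorf}, sending $X$ to the diagram $G/H\mapsto X^H$ identifies the $\infty$-category of $G$-CW complexes with $\cP(\cO_G)$. We write $\Aut_G(X)$ for the space of $G$-self-equivalences.

\subsection{Self-equivalences}

\begin{thm}\label{thm:A}
Let $X$ be a finite $G$-CW complex such that, for each isotropy group $H$ of $X$, every component of $X^H$ is virtually nilpotent. Then $\cE_G(X)$ has a subgroup of finite index which is isomorphic to an arithmetic group. Moreover $\pi_s\Aut_G(X)$ is finitely generated for all $s\ge1$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\cF$ be the finite set of conjugacy classes of isotropy groups of $X$. The diagram of $X$ is built from finitely many cells $\cO_G(-,G/H)\times D^n$ with $(H)\in\cF$. So it is left Kan extended from $\cO_\cF$, and $\Aut_G(X)$ may be computed in $\cP(\cO_\cF)$. Each $X^H$ is built from finitely many pieces $(G/K)^H\times D^n$, so it has the homotopy type of a finite complex.

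\emph{Step 2.} Only finitely many components occur among the values of $X$ on $\cO_\cF$. Choose a nilpotent finite covering of each, let $e$ bound their degrees, and put $N=e!$.

For a space $T$, let $Q(T)$ be its fundamental groupoid modulo the $N$th powers of loops. This is a functor, being left adjoint to the inclusion of the $1$-types whose fundamental groups have exponent dividing $N$. Let $T$ be one of our components. Its fundamental group is finitely generated and virtually nilpotent, so the $N$th powers generate a subgroup of finite index. By the choice of $N$, this subgroup lies in the fundamental group of the chosen covering. Hence $Q(T)$ is $\pi$-finite, and the fibre of $T\to Q(T)$ is a nilpotent finite covering of $T$.

Applying this objectwise gives a map $q\colon X\to Q$ in $\cP(\cO_\cF)$. By Examples~\ref{ex:index}, the category $I=(\cO_\cF)_{/Q}$ is an index category, and $q$ corresponds to a nilpotent diagram $\widetilde X\in\cP(I)$. The cells of $X$ lie over $Q$, so they give a finite cell structure on $\widetilde X$. Thus $\widetilde X$ has finite dimension, and Theorem~\ref{thm:diagrams} applies to it.

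\emph{Step 3.} Composition with $q$ gives a fibre sequence
\[
\Aut(\widetilde X)\to\Aut_G(X)\to\Map(X,Q),
\]
whose base is $\pi$-finite by Lemma~\ref{lem:finite}(c). This proves the statement about higher homotopy groups. It also shows that $\cE(\widetilde X)\to\cE_G(X)$ has finite kernel and an image of finite index.

The group $\cE(\widetilde X)$ is residually finite. So it has a subgroup of finite index which meets trivially both this kernel and the finite kernel of $\cE(\widetilde X)\to\bG(\Q)$. Such a subgroup maps isomorphically onto an arithmetic group, and also onto a subgroup of finite index in $\cE_G(X)$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:A}, the group $\cE_G(X)$ is finitely presented, residually finite and virtually torsion-free. The space $B\Aut_G(X)$ has finite type.
\end{cor}

\begin{proof}
An arithmetic group is residually finite, and it has a torsion-free subgroup of finite index with a finite classifying space~\cite[\S11.1]{BorelSerre73}. This gives the first statement, and shows that $B\cE_G(X)$ has finite type. The fibre of $B\Aut_G(X)\to B\cE_G(X)$ is simply connected with finitely generated homotopy groups, so it has finite type too. A fibration with base and fibre of finite type has a total space of finite type.
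\end{proof}

\subsection{The genus}
Completions of disconnected spaces are formed one component at a time.

\begin{defn}\label{defn:Ggenus}
Call a $G$-CW complex \emph{componentwise nilpotent} if each of its fixed point sets has finitely many components, all nilpotent of finite type. The \emph{genus} of such a complex $X$ is the set of $G$-homotopy types of componentwise nilpotent $Y$ with the following property: some isomorphism $\pi_0Y\cong\pi_0X$ of presheaves on $\cO_G$ is induced, for every $p$, by an equivalence $Y\pc\simeq X\pc$ in $\cP(\cO_G)$.
\end{defn}

The profinite completion of a nilpotent space of finite type is the product of its $p$-completions. So the condition says that the componentwise profinite completions of the two fixed point diagrams are equivalent. We do not require $Y$ to be finite, or to have the same isotropy groups as $X$.

\begin{thm}\label{thm:B}
The genus of a componentwise nilpotent finite $G$-CW complex $X$ is finite.
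\end{thm}

\begin{proof}
Let $\cF$ be as before. Write $r$ for restriction from $\cO_G$ to $\cO_\cF$, and $\ell$ for its left adjoint. Put $Q=\pi_0(rX)$ and $I=(\cO_\cF)_{/Q}$. As in Step~2, the map $rX\to Q$ corresponds to a nilpotent diagram $\widetilde X\in\cP(I)$ of finite dimension.

If $Y$ is in the genus of $X$, then the given isomorphism on $\pi_0$ makes $rY$ into a diagram in the genus of $\widetilde X$. By Theorem~\ref{thm:diagrams}(c) there are finitely many possibilities for $rY$. It remains to show that $rY$ determines $Y$.

Consider the counit $\varepsilon_Y\colon\ell rY\to Y$. The value of its source at $G/H$ is the realization of the simplicial space
\[
[s]\mapsto\coprod_{o_0,\dots,o_s}\cO_G(G/H,o_0)\times\cO_G(o_0,o_1)\times\dots\times\cO_G(o_{s-1},o_s)\times Y(o_s),
\]
where the $o_j$ run over representatives of the objects of $\cO_\cF$. This formula shows that $\ell r$ preserves objectwise $\Fp$-homology equivalences. It also shows that the values of $\ell rY$ have finitely generated homology groups.

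Now $\varepsilon_X$ is an equivalence, and $Y\to Y\pc\simeq X\pc\leftarrow X$ is a chain of objectwise $\Fp$-homology equivalences. So $\varepsilon_Y$ is an objectwise $\Fp$-homology equivalence for every $p$. By finite generation it is an objectwise integral homology equivalence. The values of $Y$ are disjoint unions of nilpotent spaces, so they are local with respect to integral homology~\cite{Bousfield}. Hence $Y$ is the objectwise homology localization of $\ell rY$, and it depends only on $rY$.
\end{proof}

\subsection{Two examples}

\begin{ex}
Theorem~\ref{thm:A} needs a hypothesis on the fixed point sets. Let $F=S^1\vee S^2\vee S^3$, for which $\cE(F)$ is not finitely generated~\cite{FrankKahn}. Let $G$ be the circle group, and let $X$ be the join $F*G$, with $G$ acting trivially on $F$ and by translation on itself. Then $X\simeq\Sigma^2F$ is simply connected and $X^G=F$. The map $\cE_G(X)\to\cE(F)$ is split by $f\mapsto f*\mathrm{id}$, so $\cE_G(X)$ is not finitely generated.
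\end{ex}

\begin{ex}
The stable version of Theorem~\ref{thm:A} fails for the $O(2)$-equivariant sphere spectrum. For a prime $l$, let $V_l$ be the two-dimensional representation on which rotation by $\theta$ acts as rotation by $l\theta$. The map $-1$ on $S^{V_l}$ gives a stable self-equivalence $u_l$ of the sphere, of order two. Let $D$ be a dihedral subgroup of order $2l'$, with $l'$ prime. Then $V_l^D$ is a line if $l=l'$ and is zero otherwise. So $u_l$ has degree $-1$ on $D$-fixed points exactly when $l=l'$, and the $u_l$ are distinct. The group of stable self-equivalences is abelian and has infinitely many elements of order two, so it is not finitely generated.
\end{ex}

\end{document}
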